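\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ep}{\epsilon}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The critical escape speed for recurrence of entire functions with simple post-singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider entire transcendental functions whose inverse has finitely many singularities, counting multiplicity, and ask how fast the asymptotic values must escape to make the function non-recurrent with respect to Lebesgue measure. Hemke showed that iterated exponential speed is enough. We prove that the critical speed lies just above $\log n$, and we determine it by an integral test. The same test decides whether the speed forces a Julia set of positive measure. For a Fatou set of finite measure the threshold is $\log|f^n(s)|\asymp n^{2/d}$, where $d\ge3$ is the order of $f$. We also obtain an exponential map that is ergodic but not recurrent.
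\end{abstract}

\section{Introduction}

The iterates of an entire function $f$ form a normal family on the Fatou set $F(f)$, and their behaviour there is well understood. This paper is about the Julia set $J(f)$, and about the orbits in it that are typical for Lebesgue measure. Let $\omega(z)\subset\hat\C$ be the set of accumulation points of the orbit of $z$. The post-singular set $\PP(f)$ is the closure of the union of the orbits of the critical and asymptotic values, together with $\infty$. The basic alternative is due to Bock \cite{bock}. We use it in the form given in \cite[Theorem 1.1]{hemke}.

\begin{thm}[Bock]\label{bock}
For a transcendental entire function $f$ one of the following holds:
\begin{itemize}
\item[(i)] $J(f)=\C$, and every set of positive measure is visited infinitely often by almost every orbit;
\item[(ii)] $\omega(z)\subset\PP(f)$ for almost every $z\in J(f)$.
\end{itemize}
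\end{thm}

One calls $f$ \emph{recurrent} if almost every point of any measurable set returns to that set infinitely often. It is \emph{ergodic} if every measurable set $Y=f^{-1}(Y)$ has zero or full measure. Case (i) implies both properties. Rees \cite{rees} and Lyubich \cite{lyubich} proved that $e^z$ is not recurrent, and Urba\'nski and Zdunik \cite{uz} extended this to maps $\lambda e^z$ whose asymptotic value escapes in a sector. Hemke \cite{hemke} treated the functions
\begin{equation}\label{f}
f(z)=\int_0^zP(t)e^{Q(t)}\,dt+c,\qquad P\ne0,\quad d:=\deg Q\ge1,
\end{equation}
with polynomials $P$ and $Q$. By a theorem of Elfving (see \cite[Theorem 1.4]{hemke}) these are exactly the transcendental entire functions with finitely many singularities of the inverse, counting multiplicity. From now on $f$ has this form, $A$ is its set of finite asymptotic values, and $O^+(A)=\bigcup_{n\ge0}f^n(A)$.

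\begin{thm}[Hemke]\label{hemke}
Suppose that every $s\in A$ escapes, with $|f^{n+1}(s)|\ge\exp(|f^n(s)|^\delta)$ for some $\delta>0$ and all large $n$. Then $\meas J(f)>0$, and $\omega(z)\subset\PP(f)$ for almost every $z\in J(f)$. If $d\ge3$, then $\meas F(f)<\infty$.
\end{thm}

Some condition on the speed is needed. Cui and Wang \cite{cw} constructed ergodic maps $\lambda e^z$ for which $0$ escapes. Cui, Huang and Wang \cite{chw} showed that these maps are recurrent. They also built a non-recurrent example whose singular orbit alternates between long pauses and fast stretches. They ask for the optimal escape speed that gives non-recurrence \cite[Question 1]{chw}. We answer this question for the whole class \eqref{f}.

The right scale is the height of a tower of exponentials. Define the \emph{level} $L:[0,\infty)\to[0,\infty)$ by
\[
L(x)=x\quad(0\le x\le1),\qquad L(e^x)=L(x)+1\quad(x\ge0).
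\]
This is the generalized logarithm of \cite{co}, a continuous version of $\log^*$. Call $\ep:[0,\infty)\to[0,\frac14]$ \emph{admissible} if it is non-increasing, $1$-Lipschitz and square integrable. Put
\[
\Psi(t)=t-1+\ep(t),\qquad \phi(x)=L^{-1}\bigl(\Psi(L(x))\bigr),\qquad
\II(\ep)=\int_0^\infty\exp\Bigl(-\int_0^t\ep\Bigr)dt .
\]
The speed $\phi$ is non-decreasing and satisfies $\log x\le\phi(x)\le x$ for $x\ge1$. For $\ep=0$ it is $\log x$.

We call $f$ \emph{tame} if every singular value escapes, is pre-periodic, or tends to an attracting cycle. As in \cite{hemke} we write
\[
T(f)=\{z:\omega(z)\subset O^+(A)\cup\{\infty\}\}.
\]

\begin{thm}\label{fast}
Let $\ep$ be admissible with $\II(\ep)<\infty$. Suppose that $|f^n(s)|\ge\phi(n)^\alpha$ for some $\alpha>0$, all $s\in A$ and all large $n$. Then $T(f)\subset J(f)$, and the density of $T(f)$ in $\{|z|<r\}$ tends to one as $r\to\infty$. The function $f$ is not recurrent, and $\omega(z)\subset\PP(f)$ for almost every $z\in J(f)$. If $f$ is tame, then $\omega(z)=O^+(A)\cup\{\infty\}$ for almost every $z\in J(f)$.
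\end{thm}

Except in the last sentence, nothing is assumed about the critical points. The converse is the following.

\begin{thm}\label{slow}
Let $f$ be tame, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $|f^n(s)|\le\phi(n)^\alpha$ for some $\alpha>0$, all $s\in A$ and all large $n$, where $\ep$ is admissible with $\II(\ep)=\infty$;
\item[(b)] some $s\in A$ does not escape.
\end{itemize}
If $F(f)\ne\emptyset$, then $\meas J(f)=0$. If $F(f)=\emptyset$, then case {\rm(i)} of theorem \ref{bock} holds, so $f$ is recurrent and ergodic.
\end{thm}

For example, $|f^n(s)|\ge n^\alpha$ or $|f^n(s)|\ge\exp((\log n)^\alpha)$ is enough for theorem \ref{fast}, while $|f^n(s)|\le(\log n)^\alpha$ is enough for theorem \ref{slow}. In the scale
\[
L(|f^n(s)|)=L(n)-1+\frac{\beta}{L(n)}
\]
a tame function with $J(f)=\C$ is recurrent if and only if $\beta\le1$. The two theorems also extend \cite[Theorems 1.3 and 1.5]{hemke}, where every escaping singular value has to escape as in theorem \ref{hemke}.

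The last assertion of theorem \ref{hemke} has a threshold of its own.

\begin{thm}\label{area}
Let $d\ge3$.
\begin{itemize}
\item[(a)] If $n^{-2/d}\log|f^n(s)|\to\infty$ for all $s\in A$, then $\C\setminus T(f)$, and hence $F(f)$, has finite measure.
\item[(b)] Let $u$ be non-decreasing and unbounded, with $u(2n)=O(u(n))$ and $u(n)=o(n^{2/d})$. If $\log|f^n(s)|\asymp u(n)$ for all $s\in A$ and $F(f)\ne\emptyset$, then $\meas F(f)=\infty$.
\end{itemize}
\end{thm}

All these speeds occur. The next statement is a variant of \cite[Theorem 3]{chw}, which prescribes $\re f^n(0)$ for $f=\lambda e^z$, and of \cite[Theorem 1.4]{rempe}.

\begin{thm}\label{examples}
Let $r_n\to\infty$ with $\log r_{n+1}=o(r_n)$. Each of the families $\lambda e^{z^d}$ $(d\ge1)$ and $\lambda(1-e^{z^d})$ $(d\ge2)$ contains a function whose only finite asymptotic value $s$ satisfies $|f^n(s)|\asymp r_{n+l}$ for some fixed integer $l$.
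\end{thm}

These functions are tame. In the first family all singular values escape and $J(f)=\C$. In the second, $0$ is a super-attracting fixed point. So theorem \ref{area}(b) is not vacuous, and we obtain the optimal speed.

\begin{cor}\label{optimal}
Let $\ep$ be admissible and $d\ge1$. The condition ``$|f^n(s)|\ge\phi(n)$ for all $s\in A$ and all large $n$'' implies non-recurrence for all functions \eqref{f} with $\deg Q=d$ if and only if $\II(\ep)<\infty$. The same holds within the family $\lambda e^z$. For $d\ge2$ it also holds with $\meas J(f)>0$ in place of non-recurrence.
\end{cor}

The method also answers \cite[Question 2]{chw}.

\begin{thm}\label{ergodic}
There is a map $\lambda e^z$ for which $0$ escapes and which is ergodic but not recurrent.
\end{thm}

We do not decide recurrence for orbits that cross the critical speed infinitely often, or when two escaping asymptotic values lie on different sides of it. We also leave open the case $\log|f^n(s)|\asymp n^{2/d}$ of theorem \ref{area}.

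The proofs start from the picture of Rees, Lyubich and Hemke. A point near $\infty$ is mapped either much closer to $\infty$ or very close to some $s\in A$, and in the second case it follows the orbit of $s$ for a while. Those authors arrange that both moves carry the point further out. We let the second move lose ground. Each move occurs about half of the time. The first changes the level $t$ to $t+1$, and for speed $\phi$ the second changes it to about $\Psi(t)$. The condition $\II(\ep)<\infty$ is a criterion of Lamperti type \cite{lamperti} for transience of this random walk. Random walks have been used for other questions on Lebesgue measure in dynamics, for instance in \cite{bkns,ls}. Here the walk serves only as a guide: we prove mean value inequalities for the densities of sets and apply a maximum principle.

Section 2 contains these inequalities. Sections 3, 4 and 5 prove theorems \ref{fast}, \ref{slow} and \ref{area}, and the last section treats the examples.

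\section{Basic tools}

We write $B(z,r)$ for an open disc, $|I|$ for the length of an interval, $\log_j$ for the $j$-fold logarithm, and $\|g\|=\sup|g|$. The leading coefficient of $Q$ is $q$. All sets and functions are measurable. Constants never depend on the sets $Y$ or the functions $g$ below.

Besides Koebe's theorems we use three known facts.
\begin{itemize}
\item[(F1)] Since $f$ has finitely many singular values, it has no wandering or Baker domains \cite{el}. Hence all orbits in $F(f)$ are bounded.
\item[(F2)] The escaping set of $f$ has measure zero \cite[Section 7]{el}.
\item[(F3)] Repelling periodic points are dense in $J(f)$, and every other periodic point in $J(f)$ is an accumulation point of $\PP(f)$. See \cite{bergweiler} and the proof of \cite[Theorem 1.3]{hemke}.
\end{itemize}

The elements of $A$ are the limits $s_j$ of $f$ along the rays $\arg z=\vartheta_j:=((2j+1)\pi-\arg q)/d$. For $b\ne0$ let $s(b)=s_j$, where $\vartheta_j$ is nearest to $\arg b$.

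\begin{lem}\label{chart}
There is $\kappa_0\in(0,\frac12)$ such that for all large $|b|$ there is a univalent function $\xi_b$ on $B(b,\kappa_0|b|)$ with $f=s(b)+e^{\xi_b}$ and
\[
\xi_b'(z)=dqz^{d-1}(1+O(1/|z|)),\qquad \re\xi_b(z)=\re(qz^d)+O(|z|^{d-1/2}).
\]
\end{lem}

\begin{proof}
By \cite[Lemma 4.1]{hemke} we have $f-s_j=(P/Q')e^Q(1+O(1/|z|))$ for $|\arg z-\vartheta_j|\le\pi/d$. This remains true for $|\arg z-\vartheta_j|\le5\pi/(4d)$, because in the added range $e^Q$ is exponentially large and absorbs $s_j-s_{j\pm1}$. Take $\xi_b=\log(f-s(b))$. Both estimates follow, and the first gives univalence for small $\kappa_0$.
\end{proof}

For $Y\subset\C$, $p\in\C$ and $x\in\R$ let $\sigma_p(Y,x)$ be the proportion of the circle $|z-p|=e^x$ that lies in $Y$. We divide $\R$ into the \emph{cells}
\[
[j,j+1)\quad\text{and}\quad[-(j+1)^2,-j^2),\qquad j=0,1,2,\dots
\]
Let $m_s(Y,x)$ be the mean of $\sigma_s(Y,\cdot)$ over the cell containing $x$, and put
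\[
m(Y,x)=\min_{s\in A}m_s(Y,x).
\]
Thus large positive $x$ describes $Y$ near $\infty$, and large negative $x$ describes $Y$ near $A$.

\begin{lem}\label{average}
Fix $r,C>0$. Let $\rho\ge1/C$, and let $\Omega$ be a rectangle with sides at most $2\pi$. Let $H$ be holomorphic in the $r$-neighbourhood of $\Omega$ and univalent in $B(v,r)$ for each $v\in\Omega$. Suppose that $\rho/C\le|H'|\le C\rho$ and $\re H\ge-C\rho$ on $\Omega$. For $s\in A$ put $\Omega_Y=\{v\in\Omega:s+e^{H(v)}\in Y\}$. Then there is $C'=C'(r,C)$ with the following properties.
\begin{itemize}
\item[(a)] If $0\le g\le m_s(Y,\cdot)$, then $\meas\Omega_Y\ge\int_\Omega g(\re H)-C'\rho^{-1/2}\|g\|$.
\item[(b)] If $v_0\in\Omega$, then $\meas\Omega_Y\le C'\rho^{-1}\int_{|x-\re H(v_0)|\le C'\rho}\sigma_s(Y,x)\,dx$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\tilde Y=\{\xi:s+e^\xi\in Y\}$ has period $2\pi i$.

(a) We may assume that $\rho$ is large. Tile the plane by the rectangles $E\times[2\pi l,2\pi(l+1))$, where $E$ is a cell and $l$ an integer. For $v\in\Omega$ the tile containing $H(v)$ has diameter $O(\sqrt\rho)$, and $\tilde Y$ has density $m_s(Y,\re H(v))$ in it. By Koebe's theorems the tile has a univalent preimage $W\ni v$ of diameter $O(\rho^{-1/2})$, on which $|H'|$ is constant up to a factor $1+O(\rho^{-1/2})$. Therefore
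\[
\meas(W\cap H^{-1}(\tilde Y))\ge(1-O(\rho^{-1/2}))\int_Wg(\re H).
\]
Two such sets $W$ are equal or disjoint. Those contained in $\Omega$ cover it, except for an $O(\rho^{-1/2})$-neighbourhood of $\partial\Omega$. Summing over them gives (a).

(b) The map $H$ has bounded multiplicity on $\Omega$. Its image lies in $B(H(v_0),10C\rho)$, which meets $O(\rho)$ period strips. Now change variables.
\end{proof}

The next lemma describes the step from a neighbourhood of $\infty$.

\begin{lem}\label{up}
{\rm(a)} There is $C>0$ such that for large $x>0$ and $0\le g\le m(Y,\cdot)$,
\[
m(f^{-1}(Y),x)\ge\tfrac12\inf_{\Delta}g+\tfrac12\inf_{-\Delta}g-O(e^{-x/4}\|g\|),\qquad\Delta=[e^{x/2},Ce^{dx}].
\]
{\rm(b)} If $\liminf_{x\to-\infty}m_{s'}(Y,x)>0$ for some $s'\in A$, then $\liminf_{x\to+\infty}m(f^{-1}(Y),x)>0$.
\end{lem}

\begin{proof}
Let $s\in A$ and $x\in[j,j+1)$. Cut $[j,j+1]\times[0,2\pi]$ into a bounded number of small rectangles, on each of which $H(v)=\xi_b(s+e^v)$ is defined for a suitable $b$. By lemma \ref{chart}, lemma \ref{average} applies with $\rho=e^{dx}$, and
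\[
\re H(v)=\re(qe^{dv})+O(e^{(d-1/2)x}).
\]
The set where $|\cos\arg(qe^{dv})|<e^{-x/4}$ has measure $O(e^{-x/4})$. Elsewhere $\re H\in\pm\Delta$, with the sign of this cosine. This proves (a).

For (b) use only one rectangle of fixed size, on which $\arg(s+e^v)$ is close to a direction $\vartheta_i$ with $s_i=s'$. There $s(b)=s'$ and $\re H\in-\Delta$.
\end{proof}

Now we follow an escaping orbit. No condition on its speed is needed here.

\begin{lem}\label{orbit}
Let $z_n=f^n(p)\to\infty$, $u_n=\log|z_n|$ and $\xi_n=\xi_{z_n}(z_n)$. There are $k\in\N$ and, for large $n$, real numbers $S_n,\theta_n$, intervals $I_n$, and holomorphic functions $H_n$ on the $2$-neighbourhood of $I_n\times\R$ with the following properties. Here we write
\[
v=x+i\theta,\qquad\rho=e^{S_n+kx},\qquad\delta=\rho^{-1/2}+\rho|z_n|^{-d}+e^x .
\]
\begin{itemize}
\item[(a)] $I_{n+1}$ adjoins $I_n$ on the left. We have $\rho\asymp1$ at the left end of $I_n$ and $\rho\asymp|z_n|^d$ at the right end. Hence $|I_n|=du_n/k+O(1)$ and $\int_{I_n}\sqrt\delta\,dx=O(1)$.
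\item[(b)] $f^{n+1}(p+e^v)=s(z_n)+e^{H_n(v)}$.
\item[(c)] Both $H_n(v)-\xi_n$ and $H_n'(v)/k$ have the form $\rho e^{i(k\theta+\theta_n)}(1+\eta)$, with $\eta=O(\delta)$ and $|\eta|\le\frac1{10}$. In particular $H_n$ is univalent on discs of radius $1/k$.
\item[(d)] If a compact set $K$ misses the orbit of $p$, and $n$ is large, then $f^j(p+e^v)\notin K$ for $0\le j\le n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D_n=B(z_n,|z_n|/2)$. For $n\ge n_0$, say, the inverse of $\xi_{z_n}$ is defined on $B(\xi_n,c_1|z_n|^d)$ with a fixed $c_1>0$, and it takes values in $D_n$. On $D_{n+1}$ a branch of $\log(\zeta-s(z_n))$ stays within distance $1$ of $\xi_n$. So the branch of $f^{-1}$ with $z_{n+1}\mapsto z_n$ maps $D_{n+1}$ univalently into $D_n$. Composing $\xi_{z_n}^{-1}$ with these branches gives a univalent map
\[
G_n:B(\xi_n,c_1|z_n|^d)\to D_{n_0},\qquad G_n(\xi_n)=z_{n_0},\qquad f^{n-n_0+1}\circ G_n=s(z_n)+\exp.
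\]
Put $\Lambda_n=1/G_n'(\xi_n)$. Since $f'=(f-s(b))\xi_b'$, the chain rule gives
\[
|\Lambda_n/\Lambda_{n-1}|=|\xi_{z_n}'(z_n)|\,|z_n-s(z_{n-1})|\asymp|z_n|^d.
\]
By Koebe's theorems, for $|\Lambda_n\zeta|\le c_1|z_n|^d/8$ we have
\[
G_n^{-1}(z_{n_0}+\zeta)=\xi_n+\Lambda_n\zeta\bigl(1+O(|\Lambda_n\zeta|\,|z_n|^{-d})\bigr).
\]
Write $f^{n_0}(p+e^v)=z_{n_0}+c_2e^{kv}(1+O(e^x))$ with $c_2\ne0$, and define
\[
e^{S_n+i\theta_n}=c_2\Lambda_n,\qquad H_n(v)=G_n^{-1}(f^{n_0}(p+e^v)),\qquad I_n=\{x:e^{S_{n-1}+kx}<\kappa\le e^{S_n+kx}\}.
\]
Then (a) and (b) hold. If the constant $\kappa>0$ is small and $n$ is large, we get (c) for $H_n$ on a slightly wider strip, and then for $H_n'$ by Cauchy's estimate.

Finally, $f^j(p+e^v)\in D_j$ for $n_0\le j\le n$, and $D_j$ misses $K$ for large $j$. For the finitely many other $j$, (d) follows by continuity.
\end{proof}

We call the $I_n$ the \emph{blocks} of $p$. They cover a neighbourhood of $-\infty$. Put $a_n=\re\xi_n$, so that $a_n=u_{n+1}+o(1)$ and $a_n=O(|z_n|^d)$.

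For fixed $x\in I_n$ we regard $X=\re H_n(x+i\theta)$ as a random variable, with $\theta$ uniform in $[0,2\pi]$, and we write $\langle\cdot\rangle$ for the mean. By (c),
\[
X=a_n+\rho\cos(k\theta+\theta_n)+O(\delta\rho).
\]
Since $a_n>0$ and $\delta\ge\rho^{-1/2}$, this gives
\begin{gather}
|X-a_n|\le2\rho,\qquad|X|=O(|z_n|^d),\qquad\Pr(|X|\le\sqrt\rho)=O(\sqrt\delta),\label{size}\\
\Pr(X>0)\ge\tfrac12-O(\delta),\qquad\Pr(X>0)=\tfrac12+O(\delta)\ \text{ if }\rho\ge a_n^2.\label{sign}
\end{gather}
Let $I\subset I_n$ be an interval and $0\le g\le m(Y,\cdot)$. Apply lemma \ref{average}(a) on consecutive pieces of $I$ of length at most one. The errors form a geometric series, so
\begin{equation}\label{down}
\int_I\sigma_p(f^{-n-1}(Y),x)\,dx\ge\int_I\langle g(X)\rangle\,dx-O\bigl(\|g\|\sup_I\rho^{-1/2}\bigr).
\end{equation}
In particular the error is always $O(\|g\|)$.

It remains to collect some facts about levels. We have $L'(x)=L'(\log x)/x$ for $x\ge1$. So $L$ is concave and $L'(x)\le1/x$. Call a function of $x$ \emph{negligible} if it is $o(e^{-2L(|x|)})$ as $|x|\to\infty$. Changing $L(|x|)$ by a bounded amount does not affect this notion.

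\begin{lem}\label{levels}
For each $j$ the function $1/\log_jx$ is negligible. If $\log_2y\asymp\log_2x$, then $L(y)-L(x)$ is negligible.
\end{lem}

\begin{proof}
We have $\log_jx=L^{-1}(L(x)-j)$, and $L^{-1}$ grows faster than any exponential function. Moreover $L(y)-L(x)=L(\log_3y)-L(\log_3x)=O(1/\log_3x)$.
\end{proof}

For admissible $\ep$ the function $\Psi$ is non-decreasing and $1$-Lipschitz. Put
\[
\Pi w(t)=\tfrac12\bigl(w(t+1)+w(\Psi(t))\bigr),\qquad
\tau(x)=\begin{cases}L(x)+1,&x\ge0,\\ \Psi(L(|x|)),&x<0.\end{cases}
\]
Then $\frac12\bigl(w(\tau(y))+w(\tau(-y))\bigr)=\Pi w(L(y))$ for $y>0$. Since $\ep(t)\to0$ and $\cosh1>\frac32$, we also have
\begin{equation}\label{slack}
\Pi e^{-t}\ge\tfrac32e^{-t}\quad\text{for large }t.
\end{equation}

\begin{lem}\label{test}
{\rm(a)} If $\II(\ep)<\infty$, there is a positive non-increasing Lipschitz function $V$ on $\R$ with $V(t)\to0$ as $t\to\infty$, and $\Pi V\le V-\frac12e^{-t}$ for large $t$.

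{\rm(b)} If $\II(\ep)=\infty$, there is an unbounded non-decreasing Lipschitz function $U$ on $\R$, vanishing for $t\le1$, with $\Pi U\le U$ for large $t$.
\end{lem}

\begin{proof}
Let $(\nu_j)$ be positive and non-increasing, and let $w$ be continuous with slope $\nu_j$ on $[j,j+1]$. For $t=j+\theta$ with $0\le\theta<1$ we have
\[
2(\Pi w-w)(t)=\ep(t)\tilde\nu-(1-\theta)(\nu_{j-1}-\nu_j)-\theta(\nu_j-\nu_{j+1})
\]
for some $\tilde\nu\in[\nu_j,\nu_{j-1}]$. For both choices below, square integrability gives $\nu_j\asymp\exp(-\int_0^j\ep)$.

(a) Take $\nu_{j-1}=(1+\ep(j+1))\nu_j$. Both differences are at most $\ep(t)\nu_j$, so $\Pi w\ge w$. Also $w(\infty)<\infty$. Put $V=w(\infty)-w-e^{-t}$ for large $t$, and extend it as a constant. It is positive and non-increasing because $\nu_j=e^{-o(j)}$. Now use \eqref{slack}.

(b) Take $\nu_{j+1}=(1-\beta_j)\nu_j$ with $\beta_j=\ep(j)(1+4\ep(j-1))$. Since $\ep\le\frac14$, both $\beta_{j-1}$ and $\beta_j(1-\beta_{j-1})$ are at least $\ep(j)$. So both differences are at least $\ep(j)\nu_{j-1}$, and $\Pi w\le w$. Put $U=w-w(1)$ for $t\ge1$.
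\end{proof}

\section{Non-recurrence}

Suppose that all $s\in A$ escape. Let $K$ be a compact set, possibly empty, that is disjoint from the discrete set $O^+(A)$. Define
\[
Y^K=\{z:\text{for some }n\ge1,\ f^n(z)\in Y\text{ and }z,f(z),\dots,f^{n-1}(z)\notin K\}.
\]
For large $|x|$, depending on $K$, lemma \ref{up}(a) holds with $Y^K$ in place of $f^{-1}(Y)$. By lemma \ref{orbit}(d), inequality \eqref{down} with $p\in A$ likewise holds with $Y^K$ in place of $f^{-n-1}(Y)$.

Let $G_N$ be the set of $z$ with $f^j(z)\notin K$ for $0\le j<N$. Let $T_K$ be the set of points that visit $K$ only finitely often. Then
\begin{equation}\label{sets}
G_0=\C,\qquad(G_N)^K\subset G_{N+1},\qquad\bigcap_NG_N\subset T_K,\qquad(T_K)^\emptyset=T_K .
\end{equation}
As $K$ exhausts $\C\setminus O^+(A)$, the sets $T_K$ decrease to $T(f)$. Every $z\in T(f)$ has $\infty\in\omega(z)$, so $T(f)\subset J(f)$ by (F1).

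\begin{prop}\label{faststep}
Assume the hypotheses of theorem \ref{fast}. For every $K$ there is $x_K$ with the following property. If $\Theta\ge1$, $\mu\ge0$, $w=1-\mu-\Theta V$ and $m(Y,\cdot)\ge w\circ\tau$, then
\[
m(Y^K,x)\ge w(\tau(x))+\tfrac14e^{-\tau(x)}\qquad\text{for }|x|\ge x_K.
\]
\end{prop}

\begin{proof}
Put $g=\max\{w\circ\tau,0\}$. Then $\|g\|\le1$, both $g(y)$ and $g(-y)$ are non-decreasing in $y>0$, and $g(y)\ge g(-y)$. We shall find $y=y(x)$ such that $L(y)-\tau(x)$ is negligible and, up to a negligible error,
\begin{equation}\label{half}
m(Y^K,x)\ge\tfrac12(g(y)+g(-y)).
\end{equation}
This suffices. The right side is at least $\Pi w(L(y))\ge w(L(y))+\frac12\Theta e^{-L(y)}$, and replacing $L(y)$ by $\tau(x)$ costs $\Theta$ times a negligible amount.

For $x>0$ take $y=e^{x/2}$ and apply lemma \ref{up}(a).

Let $x<0$, let $E$ be its cell, and fix $s\in A$. Put
\[
N=|x|^{1/4},\qquad\ell=\log\phi(N),\qquad y=e^{\sqrt\ell}.
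\]
Then $|E|\asymp N^2$ and $\log_2N\le\ell\le\log N$. By lemma \ref{levels}, $L(y)$ differs negligibly from $L(\phi(N))=\Psi(L(N))$, and hence from $\tau(x)$.

The blocks $I_n$ of $s$ with $n\ge N$ have length at least a constant multiple of $\ell$. So the number of blocks meeting $E$ is at most
\[
N+2+O(|E|/\ell)=O(|E|/\ell).
\]
In each block the part where $\rho<y^2$ has length $O(\sqrt\ell)$. On the remaining part, \eqref{size}, \eqref{sign} and the monotonicity of $g$ give
\[
\langle g(X)\rangle\ge\tfrac12(g(y)+g(-y))-O(\sqrt\delta).
\]
We apply \eqref{down} to each $E\cap I_n$ and use $\int_{I_n}\sqrt\delta=O(1)$. The loss is $O(\sqrt\ell)$ per block. Dividing by $|E|$, we get \eqref{half} with the error $O(\ell^{-1/2})$, which is negligible.
\end{proof}

\begin{proof}[Proof of theorem \ref{fast}, except for the last sentence]
Fix $K$, and choose $\Theta\ge1$ with $\Theta V(\tau(x))\ge1$ for $|x|\le x_K$. By \eqref{sets}, proposition \ref{faststep} and induction, $m(G_N,\cdot)\ge1-\Theta V\circ\tau$ for all $N$. Hence
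\begin{equation}\label{limit}
m(T_K,x)\to1\qquad\text{as }|x|\to\infty.
\end{equation}

Next we make the bound independent of $K$. Choose $\Theta_0\ge1$ with $\Theta_0V(\tau(x))\ge1$ for $|x|\le x_\emptyset$. Put
\[
h(x)=1-\Theta_0V(\tau(x))-m(T_K,x),
\]
and suppose that $\mu=\sup h>0$. We have $h\le0$ for $|x|\le x_\emptyset$, and $h(x)\to0$ as $|x|\to\infty$ by \eqref{limit}. The proposition, applied to $Y=T_K$ and the empty compact set, gives $h(x)\le\mu-\frac14e^{-\tau(x)}$ for $|x|\ge x_\emptyset$. Together these statements give $\sup h<\mu$, a contradiction. So $h\le0$ for every $K$, and therefore
\begin{equation}\label{T}
m(T(f),\cdot)\ge1-\Theta_0V\circ\tau.
\end{equation}

Letting $x\to+\infty$ gives the claim about the density. Choose a closed disc that misses $O^+(A)$ and meets $T(f)$ in positive measure. The points of $T(f)$ visit this disc only finitely often. So $f$ is not recurrent, and case (ii) of theorem \ref{bock} holds.
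\end{proof}

\section{Recurrence}

We begin with a lemma that passes from positive density near one asymptotic value to full measure.

\begin{lem}\label{zeroone}
Let $f$ be tame and $f^{-1}(Y)\subset Y$. If $\liminf_{x\to-\infty}m_s(Y,x)>0$ for some $s\in A$, then $\meas(J(f)\setminus Y)=0$.
\end{lem}

\begin{proof}
This is clear in case (i) of theorem \ref{bock}. Otherwise, by (F2), almost every $z\in J(f)$ is neither escaping nor pre-periodic and satisfies $\omega(z)\subset\PP(f)$. We show that no such $z$ is a density point of $\C\setminus Y$.

By tameness, each point of $\PP(f)\cap J(f)$ is isolated in $\PP(f)$ and is escaping or pre-periodic. The periodic ones are repelling by (F3). If $\omega(z)$ contained one of these, the orbit of $z$ would pass infinitely often through a small closed annulus around it that misses $\PP(f)$. This is impossible. So $\omega(z)$ contains an escaping point $p$ that is isolated in $\PP(f)$.

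By lemma \ref{up}(b) there are $\eta,x_1>0$ with $g:=\eta\mathbf 1_{[x_1,\infty)}\le m(Y,\cdot)$. On the blocks of $p$, \eqref{size} and \eqref{sign} give $\langle g(X)\rangle\ge\eta(\frac12-O(\sqrt\delta))$ wherever $\rho\ge x_1^2$. An interval $I$ of fixed length $\ell$ that lies far to the left meets at most two blocks. By \eqref{down},
\begin{equation}\label{nearp}
\int_I\sigma_p(Y,x)\,dx\ge\eta\bigl(\ell/2-O(1)\bigr)\ge\eta,
\end{equation}
provided that we fix $\ell$ large enough.

Choose $n_j\to\infty$ with $f^{n_j}(z)=p+e^{v_j}$ and $\re v_j\to-\infty$. A punctured disc around $p$ contains no singular value of any iterate. So on a fixed left half-plane there are holomorphic functions $\psi_j$ with
\[
f^{n_j}(\psi_j(v))=p+e^v,\qquad\psi_j(v_j)=z.
\]
They are injective on discs of radius $\pi$ and on $\Omega_j=v_j+[0,\ell]\times[0,2\pi)$. By Koebe's theorem, $|\psi_j'|\asymp r_j:=|\psi_j'(v_j)|$ on $\Omega_j$. Hence $\psi_j(\Omega_j)\subset B(z,Cr_j)$ for some fixed $C$. By \eqref{nearp}, the density of $Y$ in this disc is bounded away from zero.

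Finally, $r_j\to0$. Otherwise, by Koebe's theorem, a subsequence of the $f^{n_j}$ would be bounded on a fixed disc around $z\in J(f)$, contrary to (F3).
\end{proof}

\begin{proof}[End of the proof of theorem \ref{fast}]
Let $f$ be tame. By \eqref{T} the lemma applies to $T(f)$, so $\omega(z)\subset O^+(A)\cup\{\infty\}$ almost everywhere in $J(f)$. It also applies to $\bigcup_{n\ge0}f^{-n}(B(s,1/j))$ for all $s\in A$ and $j\in\N$. Hence $A\subset\omega(z)$ almost everywhere in $J(f)$, and the reverse inclusion follows.
\end{proof}

\begin{prop}\label{slowstep}
Suppose that all $s\in A$ escape and that condition {\rm(a)} of theorem \ref{slow} holds. For $0<\lambda\le1$ put $w(t)=1+e^{-t}-\lambda U(t)$ and $g=\max\{w\circ\tau,0\}$. There is $x_0$, independent of $\lambda$, with the following property. If $f^{-1}(Y)\subset Y$, $\eta>0$ and $m(Y,\cdot)\ge\eta g$, then
\[
m(Y,x)\ge\eta\bigl(w(\tau(x))+\tfrac18e^{-\tau(x)}\bigr)\qquad\text{for }|x|\ge x_0.
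\]
\end{prop}

\begin{proof}
We have $\|g\|\le4$, and both $g(y)$ and $g(-y)$ are non-increasing in $y>0$. The functions $w$ are uniformly Lipschitz on $[-1,\infty)$. By lemma \ref{test} and \eqref{slack}, for large $y$,
\begin{equation}\label{gain}
\tfrac12(g(y)+g(-y))\ge w(L(y))+\tfrac12e^{-L(y)}.
\end{equation}
For $x>0$ the claim follows from lemma \ref{up}(a) and \eqref{gain} with $y=Ce^{dx}$, since $L(y)-\tau(x)$ is negligible.

Let $x<0$, let $E$ be its cell, and fix $s\in A$. For a block $I_n\subset E$ of $s$, let $y_n=C|z_n|^d$ be the bound for $|X|$ in \eqref{size}, and put $t_n=L(y_n)$. The part of $I_n$ where $\rho<a_n^2$ has length $O(\log u_{n+1})$. On the remaining part, \eqref{sign} gives
\[
\langle g(X)\rangle\ge\tfrac12(g(y_n)+g(-y_n))-O(\delta).
\]
So \eqref{down} and \eqref{gain} yield
\begin{equation}\label{block}
\frac1\eta\int_{I_n}\sigma_s(Y,\cdot)\ge|I_n|\bigl(w(t_n)+\tfrac12e^{-t_n}\bigr)-O(\log u_{n+1}).
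\end{equation}

Since $|I_n|\to\infty$, all blocks meeting $E$ satisfy $n+1\le|x|$. Therefore $u_n$ and $u_{n+1}$ are at most $\alpha\log\phi(|x|)=O(\log|x|)$. This has two consequences. First, the blocks contained in $E$ cover it up to length $O(\log|x|)$. Second,
\[
t_n\le t^*:=L\bigl(C\phi(|x|)^{\alpha d}\bigr),
\]
and $t^*-\tau(x)$ is negligible.

We sum \eqref{block} over the blocks in $E$ and charge each error to the next block:
\[
\sum\log u_{n+1}\le\sum\log u_n+O(\log|x|).
\]
By lemma \ref{levels}, $\log u_n=o(|I_n|e^{-t_n})$. Thus
\begin{align*}
\frac1\eta\int_E\sigma_s(Y,\cdot)&\ge\sum_{I_n\subset E}|I_n|\bigl(w(t_n)+\tfrac14e^{-t_n}\bigr)-O(\log|x|)\\
&\ge|E|\bigl(w(t^*)+\tfrac14e^{-t^*}\bigr)-O(\log|x|).
\end{align*}
The last step uses that $w(t)+\frac14e^{-t}$ is decreasing and bounded above for $t\ge0$. Since $|E|\asymp\sqrt{|x|}$, the claim follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{slow}]
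If $F(f)\ne\emptyset$, put $Y=F(f)$. Otherwise choose an open disc $D$ whose closure misses $\PP(f)$, and put $Y=\bigcup_{n\ge0}f^{-n}(D)$. In both cases $Y$ is open and dense, and $f^{-1}(Y)\subset Y$.

It suffices to verify the hypothesis of lemma \ref{zeroone}. In the first case this gives $\meas J(f)=0$. In the second it shows that almost every orbit enters $D$, and hence enters it infinitely often. This excludes case (ii) of theorem \ref{bock}.

Suppose first that some $s\in A$ does not escape. If $s\in F(f)$, there is nothing to prove. Otherwise some iterate maps $s$ to a repelling periodic point $p$. Take a small disc in $Y$ near $p$ and pull it back repeatedly by the local inverse branch fixing $p$. By linearization there is $C$ such that the density of $Y$ in the annuli $r<|z-p|<Cr$ is bounded below for small $r$. The iterate has finite local degree at $s$, so the same holds at $s$ with another $C$. Hence $\liminf_{x\to-\infty}m_s(Y,x)>0$.

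Now let all $s\in A$ escape, so that proposition \ref{slowstep} applies. The step function $m(Y,\cdot)$ is positive. Put
\[
\eta_0=\tfrac14\min_{|x|\le x_0}m(Y,x)>0.
\]
For fixed $\lambda$ the function $g$ has bounded support, because $U$ is unbounded. So there is a largest $\eta>0$ with $m(Y,\cdot)\ge\eta g$. By the proposition this inequality holds with a larger constant on $|x|\ge x_0$. If $\eta<\eta_0$, it would also hold with a larger constant on $|x|\le x_0$, contrary to the choice of $\eta$. Thus $m(Y,\cdot)\ge\eta_0g$ for every $\lambda$. Letting $\lambda\to0$ gives $m(Y,\cdot)\ge\eta_0$.
\end{proof}

\section{The measure of the Fatou set}

In this section $\gamma=2/d<1$. We use the formula $\meas Z=2\pi\int_\R e^{2x}\sigma_s(Z,x)\,dx$.

\begin{proof}[Proof of theorem \ref{area}(a)]
Put $h(R)=R^{1-\gamma}(\log(2+R))^{-2}$. For $Z\subset\C$ let $M(Z)\in[0,\infty]$ be the least $M$ such that for all $s\in A$, $R\ge1$ and $x\ge0$,
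\[
\int_{-R}^0\sigma_s(Z,\cdot)\le Mh(R),\qquad\int_x^{x+1}\sigma_s(Z,\cdot)\le Me^{-2x}(1+x)^{-3/2}.
\]
If $M(Z)$ is finite, then so is $\meas Z$, and $\int_{-R}^R\sigma_s(Z,\cdot)=O(M(Z)h(R))$. With the notation of section 3 we claim that
\begin{equation}\label{contract}
M(\C\setminus Y^K)\le\tfrac12M(\C\setminus Y)+C_K,
\end{equation}
where $C_K$ does not depend on $Y$.

Write $Z=\C\setminus Y$, $Z'=\C\setminus Y^K$ and $M=M(Z)$. For large $x>0$, apply lemma \ref{average}(b) to the maps $H$ in the proof of lemma \ref{up}. This gives
\[
\int_x^{x+1}\sigma_s(Z',\cdot)=O\bigl(Me^{-dx}h(e^{dx})\bigr)=O(Me^{-2x}x^{-2}).
\]
For large $x$ this is at most $\frac12Me^{-2x}(1+x)^{-3/2}$.

Next cut a block $I_n$ of $s$, with $n$ large, into pieces of length at most one. By lemma \ref{average}(b), the integral of $\sigma_s(Z',\cdot)$ over a piece is at most a constant multiple of
\[
\frac1\rho\int_{|x-a_n|\le C_1\rho}\sigma_{s(z_n)}(Z,x)\,dx .
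\]
This is $O(Mh(\rho)/\rho)$ if $C_1\rho\ge a_n/2$. It is $O(Me^{-a_n})$ for each of the $O(\log a_n)$ other pieces. Summing, and using $a_n/n^\gamma\to\infty$, we get
\[
\int_{I_n}\sigma_s(Z',\cdot)=O\bigl(Mh(a_n)/a_n\bigr)=M\cdot o\bigl(n^{-\gamma^2}(\log n)^{-2}\bigr).
\]
The blocks meeting $[-R,0]$ satisfy $n=O(R^{1/(1+\gamma)})$. Their total contribution is therefore $M\cdot o(h(R))$ as $R\to\infty$. On the remaining bounded ranges of $x$ and $R$ we use $\sigma_s\le1$. This proves \eqref{contract}.

By \eqref{sets} and induction, $M(\C\setminus G_N)\le2C_K$ for all $N$. So $M(\C\setminus T_K)$ is finite. We may now apply \eqref{contract} to $Y=T_K$ and the empty compact set, which gives $M(\C\setminus T_K)\le2C_\emptyset$. By monotone convergence, $M(\C\setminus T(f))\le2C_\emptyset$.
\end{proof}

\begin{proof}[Proof of theorem \ref{area}(b)]
The set $F=F(f)$ is open and dense, so
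\[
\mu(R):=\min_{-R\le x<0}m(F,x)>0.
\]
Let $R$ be large, and let $E$ be the cell containing $-R$. The blocks that meet $E$ satisfy $nu(n)\asymp R$. So for all of them, and for all $s\in A$, we have $|I_n|\asymp a_n\asymp\ell$ with one number $\ell=\ell(R)\to\infty$. The assumption $u(n)=o(n^\gamma)$ gives
\[
\ell^{1+\gamma}=o(R^\gamma).
\]
In particular $\ell=o(|E|)$, and the number of blocks of $s$ in $E$ is comparable to $|E|/\ell$.

Each of these blocks contains an interval of length one on which $4a_n\le\rho\le4e^ka_n$. There $\delta$ is small, and $\Pr(-R'\le X<0)\ge\frac13$ for $R'=C\ell$ with a suitable constant $C$. Apply \eqref{down} on these intervals with $g=\mu(R')\mathbf 1_{[-R',0)}$. For some $c_1>0$ and all $R\ge R_0$ we obtain
\[
m(F,-R)\ge c_1\ell^{-1}\mu(R')\ge(R'/R)^\gamma\mu(R'),\qquad1\le R'\le R-1.
\]
By induction, $\mu(R)\ge\mu(R_0)R^{-\gamma}$ for all $R\ge1$.

Now apply lemma \ref{up}(a) with $g=\mu(Ce^{dx})\mathbf 1_{[-Ce^{dx},0)}$. It gives $m(F,x)\ge c_2e^{-2x}$ for some $c_2>0$ and all large $x$. Hence $\meas F=\infty$.
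\end{proof}

\section{Examples and other applications}

\begin{proof}[Proof of theorem \ref{examples}]
Let $f_\lambda$ be one of the two families. Its asymptotic value is $s_\lambda=0$ or $s_\lambda=\lambda$, respectively. The entire functions $h_n(\lambda)=f_\lambda^n(s_\lambda)$ are uniformly bounded near $\lambda=0$, and in the second family they tend to zero there.

They do not form a normal family in $\C$. In the first family $h_n(1)\to\infty$. In the second, take a $d$-th root of unity $\zeta\ne1$ and choose $\lambda$ with $e^{\lambda^d}=1-\zeta$. Then $h_n(\lambda)=\zeta\lambda\ne0$ for all $n\ge1$, and normality would contradict Vitali's theorem. So $(h_n)$ is not normal in some disc $D$ whose closure avoids $0$.

Choose integers $l_n$ such that $b_n=(2\pi il_n)^{1/d}$ satisfies $|b_n|\sim r_n$, and put $B_n=B(b_n,|b_n|/2)$. For large $n$ we define inverse branches of $f_\lambda$ on $B_{n+1}$, holomorphic in $\lambda\in D$, by
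\[
g_{n,\lambda}(z)=b_n\Bigl(1+\frac{\chi(\lambda,z)}{2\pi il_n}\Bigr)^{1/d}.
\]
Here $\chi$ is a branch of $\log(z/\lambda)$ or $\log(1-z/\lambda)$, respectively, of size $O(\log r_{n+1})=o(r_n)$. These branches map $B_{n+1}$ into $B(b_n,|b_n|/4)$.

Apply Montel's theorem and a diagonal argument to the functions $\lambda\mapsto g_{n,\lambda}\circ\dots\circ g_{N,\lambda}(b_{N+1})$ as $N\to\infty$. We get holomorphic maps $p_n:D\to B_n$ with $f_\lambda(p_n(\lambda))=p_{n+1}(\lambda)$.

Take $n,n'$ with $B_n\cap B_{n'}=\emptyset$. The functions $(h_j-p_n)/(p_{n'}-p_n)$ are not normal in $D$, so one of them takes the value $0$ or $1$ at some $\lambda\in D$. For this $\lambda$ the orbit of $s_\lambda$ joins the sequence $(p_n(\lambda))$.
\end{proof}

\begin{proof}[Proof of corollary \ref{optimal}]
If $\II(\ep)<\infty$, apply theorem \ref{fast}. Suppose that $\II(\ep)=\infty$. The function $\phi$ is $1$-Lipschitz, because $\Psi$ is $1$-Lipschitz, $L$ is concave and $\phi(x)\le x$. So theorem \ref{examples} with $r_n=\phi(n)^2$ gives functions in both families with
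\[
\phi(n)\le|f^n(s)|\le\phi(n)^3\quad\text{for large }n.
\]
By theorem \ref{slow}, the first is recurrent and the second has a Julia set of measure zero.
\end{proof}

For the last theorem we let the singular orbit rest for a long time at each integer level. A typical orbit that follows it then loses almost all memory of its past.

\begin{proof}[Proof of theorem \ref{ergodic}]
Let $R_j=L^{-1}(j)$, so that $R_j=e^{R_{j-1}}$. Put $r_1=1$ and
\[
r_n=\min\{2r_{n-1},R_j\}\qquad\text{for }j-\tfrac12\le L(n)<j+\tfrac12,\quad n\ge2.
\]
For large $j$ this range of $n$ begins with $O(R_{j-1})$ indices, after which $r_n=R_j$. By lemma \ref{levels}, all $n$ in the range exceed $R_{j-1}^{10}$.

Take $f=\lambda e^z$ from theorem \ref{examples}, with $z_n=f^n(0)$ and $|z_n|\asymp r_{n+l}$. Since $L(|z_n|)\ge L(n)-\frac12-o(1)$, theorem \ref{fast} applies with $\ep(t)=\min\{\frac14,2/t\}$. So $f$ is not recurrent.

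Let $Y=f^{-1}(Y)$, and write $m(x)=m(Y,x)$. Here $A=\{0\}$, so $m(\C\setminus Y,x)=1-m(x)$. Every lower estimate from section 2 therefore has a matching upper estimate.

Call a block $I_n$ \emph{steady of height $j$} if $r_{n+l}=r_{n+l+1}=R_j$. Then $a_n$ and $|I_n|$ both equal $R_{j-1}+O(1)$. We have $k=1$, and by its construction $H_n$ is injective modulo $2\pi i$. By lemma \ref{orbit}, the substitution $\xi=H_n(v)$ gives
\[
\int_{I_n}\sigma_0(Y,x)\,dx=\frac1{2\pi}\int_{1<|\xi-\xi_n|<R_j}\frac{\mathbf 1_Y(e^\xi)}{|\xi-\xi_n|^2}\,d\meas(\xi)+O(1).
\]
The right side does not change if $\xi_n$ is moved by a multiple of $2\pi i$. It changes by $O(1)$ if $\xi_n$ is moved by $O(1)$. So it equals $b_j|I_n|+O(1)$, where $b_j\in[0,1]$ depends only on the height.

For large $n$ we have $n\le|x|\le n^2$ on $I_n$, and hence $L(|x|)=L(n)+o(1)$. The blocks between the steady ones of heights $j-1$ and $j$ have total length $O(R_{j-1}^2)$. The cells that meet these blocks, or those of height $j$, are longer than $R_{j-1}^4$. Consequently, as $x\to-\infty$, the value $m(x)$ is within $o(1)$ of a convex combination of two consecutive $b_j$ with large $j$. Moreover,
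\[
m(x)=b_j+o(e^{-j})\qquad\text{if }x<0\text{ and }|L(|x|)-j|\le\tfrac13.
\]

Let $m_j^-$ and $m_j^+$ be the infimum and supremum of $m$ on
\[
W_j=\{x>0:|L(x)-j|\le\tfrac13-\tfrac1j\}.
\]
For large $j$ and $x\in W_j$, the interval $\Delta$ of lemma \ref{up} lies in $W_{j+1}$. Hence
\begin{equation}\label{osc}
\tfrac12(m_{j+1}^-+b_{j+1})-o(e^{-j})\le m_j^-\le m_j^+\le\tfrac12(m_{j+1}^++b_{j+1})+o(e^{-j}).
\end{equation}
Thus $m_j^+-m_j^-\le\frac12(m_{j+1}^+-m_{j+1}^-)+o(e^{-j})$. Iterating this gives $m_j^+-m_j^-=o(e^{-j})$.

On a steady block of height $j$ we have $\rho\ge\exp\sqrt{R_{j-1}}\ge a_n^2$, except on a part of relative length $O(R_{j-1}^{-1/2})$. Where this holds, \eqref{size} and \eqref{sign} show that $X$ lies in each of $W_j$ and $-W_j$ with probability $\frac12+O(\sqrt\delta)$. So \eqref{down} gives
\[
b_j=\tfrac12(m_j^-+b_j)+o(e^{-j}),\qquad\text{that is,}\qquad b_j=m_j^-+o(e^{-j}).
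\]
With \eqref{osc} we get $b_j=b_{j+1}+o(e^{-j})$. Hence $(b_j)$ converges, and $m(x)$ has a limit as $x\to-\infty$. Lemma \ref{zeroone} therefore applies to $Y$ or to $\C\setminus Y$. Since $J(f)=\C$, one of these two sets has full measure.
\end{proof}

\end{document}
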